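# THE SHARP BOUND FOR THE DEGREE OF THE GENERATORS OF THE CANONICAL RING OF SURFACES WITH $p_g=0$

Claude

*Autonomous unpublished manuscript*

## Introduction.

Let $S$ be a minimal surface of general type with $p_g=0$. Ciliberto [C] proved that its canonical ring is generated in degrees $\le 6$. For $K^2\ge2$, Mendes Lopes [M] obtained the bound 5 when $|2K|$ has no fixed component, and the bound 4 when $|2K|$ is base point free, hence whenever $K^2\ge5$. For other refinements of [C] see Konno [Kon], and for the bound 5 when $K^2=1$ see Schreyer and Stenger [SS].

We prove that for $K^2\ge 2$ the bound 5 holds with no hypothesis, and that the bound 4 holds exactly when $|2K|$ is base point free (theorem (4.2)). It remains to decide for which $K^2$ base points occur.

For $K^2=2$ they do [MP2]. Weng [W] conjectured that they never occur for $K^2=3,4$. For $K^2=4$, Langer [L] excluded fixed components, and Catanese–Tovena [CT] and Kotschick [Kot] excluded base points under conditions on $\pi_1(S)$. The question is raised again in [MP1] and in [FP], where Favale and Pignatelli find base points for a twisted system $|2K+\eta|$ with $K^2=3$.

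We disprove the conjecture in both cases: **there are minimal surfaces with $p_g=0$ and $K^2=4$, and with $p_g=0$ and $K^2=3$, whose bicanonical system has a base point** (theorems (2.1), (3.1)). So the hypothesis $K^2\ge5$, both in [M] and in Reider's theorem on $|2K|$, cannot be weakened, and **the best bound for the degree of the generators is 5 for $K^2=2,3,4$ and 4 for $5\le K^2\le8$** (corollary (4.3)). For $K^2=9$ we do not decide between 3 and 4.

The surface with $K^2=4$ is an explicit triple cover. It was suggested by the projectively flat bundles of [CT], [Kot], and its base is a quotient of a Del Pezzo sextic, as for the surfaces of type B2 in [MP2]. The surface with $K^2=3$ is obtained by smoothing a normal crossing surface, in the spirit of [F].

**Notation and conventions.** We work over $\mathbf C$, and $\mu=e^{2\pi i/3}$. Linear equivalence is written $\equiv$. The canonical ring is $R=\bigoplus R_n$, with $R_n=H^0(S,nK)$, and $\phi_{nK}$ is the $n$-canonical map. A property holds for *general* parameters if it holds on a non-empty Zariski open set.

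## 1. Auxiliary results.

In (1.1)–(1.3), $S$ is minimal of general type with $p_g=0$ and $K^2\ge2$.

**(1.1)** (Xiao [X], Reider [R], Langer [L]) *$\phi_{2K}$ is generically finite. If $K^2\ge3$, $S$ has no genus 2 pencil. If $K^2=4$, $|2K|$ has no fixed component, and if $K^2\ge5$ it is base point free.*

**(1.2)** ([BC], [R]) *$\phi_{3K}$ is a birational morphism and $|5K|$ is base point free.*

**(1.3)** (Ciliberto [C], th. (3.5); Mendes Lopes [M], (3.2)) *$R$ is generated in degrees $\le6$, and in degrees $\le4$ if $|2K|$ is base point free.*

**(1.4)** ([C], th. (1.11)) *If a complete base point free series $|D|$ on a smooth curve $C$ defines a birational map, then $H^0(D)\otimes H^0(\omega_C)\to H^0(\omega_C(D))$ is onto.*

**(1.5)** ([CFM]) *A non-trivial torsion line bundle on a smooth surface is non-trivial on every smooth irreducible curve of positive self-intersection.*

**(1.6)** (Residue theorem, [GH], ch. 5) *Let $D_1,D_2$ be effective divisors without common components on a smooth projective surface. The Grothendieck residues of a section of $K+D_1+D_2$ at the points of $D_1\cap D_2$ add up to zero. The local residue is alternating in $(D_1,D_2)$, and is non-zero on the socle of the local ring of $D_1\cap D_2$.*

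**(1.7)** ([P], [Ri], [FK]) *Let $Y$ be a normal crossing surface with $\omega_Y$ ample and with an involution $\sigma$. The pair $(Y,\sigma)$ has a universal deformation, whose base has dimension at least*
$$\dim\mathrm{Ext}^1(\Omega_Y,\mathcal O_Y)^\sigma-\dim\mathrm{Ext}^2(\Omega_Y,\mathcal O_Y)^\sigma .$$
*The locally trivial deformations form a closed analytic subset. A deformation over a disc which is locally trivial to every finite order is locally trivial.*

## 2. A bicanonical base point for $K^2=4$.

**(2.1) Theorem.** *There is a minimal surface of general type with $p_g=0$ and $K^2=4$ whose bicanonical system has exactly one base point.*

*Proof.* Let $\theta=\sqrt{-3}$, let $r$ be general, and put
$$a=(6-3\theta)r^2-48,\qquad g=(6-2\theta)r^2-64 .$$
Open conditions on $r$ will be checked for small $r\neq0$. On $\mathbf P^1\times\mathbf P^1$, with affine coordinates $x,y$, define
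$$A=x^3+ax^2+g^2,\qquad B=y^3+ay+g,\qquad \psi=x^2-xy^2-gy,$$
$$\varphi=B+\psi,\qquad \ell=3x-32,\qquad P=3A-\ell\psi,$$
$$t=8AB^2+12AB\psi+P\psi^2,\qquad \rho=\psi P^2+8AB(A-2\ell B-3\ell\psi).$$
Here $\psi,P$ have bidegree $(2,2)$ and $t,\rho$ have bidegree $(6,6)$. Expanding, one finds
$$t^2=\psi^3\rho+64A^2B\varphi^3,\tag{2a}$$
$$yA=x^2B+(xy-g)\psi,\qquad A=(xy+g)B+(x+y^2+a)\psi.\tag{2b}$$

*Step 1: the base surface.* At $r=0$ we have $4a^3+27g^2\ne0$ and $A(32/3)\neq0$. So $A$ has three simple roots $x_i$, with $\ell(x_i)\ne0$, and the roots of $B$ are $y_i=g/x_i$. By (2b), $\psi$ vanishes at the six points $(x_i,y_j)$, $i\ne j$, while $\psi(x_i,y_i)=A'(x_i)\ne0$.

Let $\tilde\Sigma$ be the blow-up of these six points, with total exceptional divisor $E$. Let $F_i,G_j$ be the strict transforms of $x=x_i$, $y=y_j$. They are $(-2)$-curves with $F_iG_j=\delta_{ij}$. Contracting them gives a surface $\Sigma$ with three $A_2$ points and $K_\Sigma^2=2$.

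The forms $\psi,t,\rho$ define curves $C\in|-K_{\tilde\Sigma}|$ and $T,\Delta\in|-3K_{\tilde\Sigma}|$, with $C$ irreducible. We have $\rho=\ell^2\psi^3\neq0$ at $(x_i,y_i)$, and $\Delta F_i=\Delta G_i=0$. Hence $\Delta$ is disjoint from all the $F_i,G_i$. The curve $\varphi=0$ is smooth at the six points, because $\varphi_x=\psi_x\ne0$ there. Call $\Gamma$ its strict transform.

*Step 2: the point $o=(\infty,\infty)$.* Put $\eta=1/y$, and use bars for the local equations at $o$. Then $(\eta,\bar\psi)$ are local coordinates. Give them weights $1,3$. Up to terms of higher weight, $1/x=\eta^2$ and
$$\bar\varphi=\eta(\eta^3+\bar\psi),\qquad \bar t=8\eta^6+12\eta^3\bar\psi+3\bar\psi^2,\qquad\bar\rho=8\eta^3+9\bar\psi,\tag{2c}$$
the last by (2a). So $\Delta$ is smooth at $o$ and meets $C$ there with multiplicity 3.

*Step 3: two singular points of $\Delta$.* Put $\Lambda=(4-y)(x-y-4)-\theta r^2$. By (2b), $\ell B-A=B\Lambda-(x+y^2+a)\varphi$. Hence
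$$t\equiv B^3\Lambda+B^2\varphi\,(3\ell-x-y^2-a)\pmod{\varphi^2,\ \varphi\Lambda}.$$
Parametrize $\Lambda=0$ by $y=4-s$, $x=8-s+\theta r^2/s$. On this curve
$$\varphi=-3(s^2-r^2)^2/s^2 .$$
Thus $\Gamma\cap T$ is finite, and $\Gamma,T$ have intersection multiplicity 2 at the points
$$p_\pm=(8\pm(\theta-1)r,\ 4\mp r).$$

At $p_\pm$ we have $B=-192+O(r)$, $\psi=-B\neq0$ and $A=\ell B\ne0$. Also $\varphi_x=\pm(6+2\theta)r-r^2$ and $3\ell-x-y^2-a=O(r)$, so $t_x=\pm rB^3+O(r^2)$. Therefore $\Gamma$ and $T$ are smooth and simply tangent at $p_\pm$. By (2a), $\Delta$ has an $A_5$ singularity at each of these points.

*Step 4: $\Delta$ is reduced and its other singularities are of type $A_k$, $k\le4$.* On $C$ we have $\rho=8AB(A-2\ell B)$ and $yA=x^2B$. So $\Delta\cap C$ contains the points given by
$$y=x^2/2\ell,\qquad x^3-4\ell^2+2g\ell=0 .$$
This cubic expresses $g$ as a function of $x$ of degree 3. It is therefore irreducible over $\mathbf C(g)$, and also over the quadratic extension $\mathbf C(r)$. It differs from $A$. We obtain three distinct points, conjugate over $\mathbf C(r)$. Since $\Delta C=6$, Step 2 shows that the intersection is transversal at these points and that there are no others except $o$.

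A component of $\Delta$ misses the $F_i,G_j$, so it has bidegree $(n,n)$, where $n>0$ is its intersection number with $C$. Hence $\Delta$ is reduced. One component contains $o$. The others are conjugate over $\mathbf C(r)$, so there are 0, 1 or 3 of them.

If there were three, each would have bidegree $(1,1)$. It would be the graph of a projectivity sending each $x_i$ to some $y_j$ with $j\ne i$, and there are only two such projectivities. So $\Delta$ has at most two components.

As $p_a(\Delta)=7$, the $\delta$-invariants of its singular points add up to at most 8. The points $p_\pm$ contribute 6, and the claim follows.

*Step 5: the surface $S$.* Let $\pi:V\to\Sigma$ be the normalization of $\Sigma$ in the extension $z^3=AB^2\rho$. Over each $A_2$ point this is the local universal cover, so $V$ is smooth there. Elsewhere it is the simple triple cover branched on $\Delta$. Its singularities are rational double points and two simple elliptic points $z^3=u^2-v^6$, lying over $p_\pm$. Moreover
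$$K_V^2=3\left(K_\Sigma+\tfrac23\Delta\right)^2=6 .$$

On $\tilde\Sigma$ the cover is given by
$$3L_1\equiv\Delta+\textstyle\sum F_i+2\sum G_i,\qquad 3L_2\equiv2\Delta+2\sum F_i+\sum G_i,$$
with $L_1=(3,4)-2E$ and $L_2=(6,5)-3E$. Riemann–Roch gives $\chi(\mathcal O_V)=3$.

The system $|K_{\tilde\Sigma}+L_1|=|(1,2)-E|$ is empty, since a member would contain all the $G_j$. Every member of $|K_{\tilde\Sigma}+L_2|=|(4,3)-2E|$ contains all the $F_i$ and $G_j$, with residual class $(1,0)$. So $H^0(K_V)$ consists of the forms
$$(\alpha x+\beta)AB^2z^{-2}\,dx\wedge dy .$$

Let $S\to V$ be the minimal resolution. Each elliptic point is replaced by an elliptic curve $E_\pm$ with $E_\pm^2=-1$ and discrepancy $-1$. Thus $K_S^2=4$ and $\chi(\mathcal O_S)=1$. A form as above is regular on $S$ only if $\alpha x+\beta$ vanishes at both $p_\pm$. These points have different abscissae, so $p_g(S)=0$.

*Step 6: a bicanonical pencil.* Put $\Omega=dx\wedge dy$ and
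$$\Theta_1=\frac{\psi}{\rho}\,\Omega^2,\qquad\Theta_2=\frac{4AB\varphi}{z\rho}\,\Omega^2,\qquad\Theta_3=\frac t{\rho^2}\,\Omega^3 .$$
By (2a), $\Theta_1^3+\Theta_2^3=\Theta_3^2$. Their divisors on $V$ are $\pi^*C+\frac13\pi^*\Delta$, $\pi^*\Gamma$ and $\pi^*T$. So $\Theta_1,\Theta_2$ have finitely many common zeros on $V$.

Along $E_\pm$ the functions $t$ and $z$ have orders 3 and 2, and $\varphi$ has order $\ge2$. Hence $\Theta_1,\Theta_2$ lie in $H^0(2K_S)$, and $\Theta_1$ does not vanish along $E_\pm$. They have no common component on $S$. Therefore $K_S$ is nef, and $S$ is minimal of general type.

At the point of $S$ over $o$, still called $o$, take coordinates $(w,\eta)$ with $w^3=\bar\rho$. By (2c), the leading forms of $\Theta_1,\Theta_2$ are proportional to
$$w(w^3-8\eta^3),\qquad \eta(w^3+\eta^3).$$
These are coprime, so the local intersection number is $16=(2K_S)^2$. Hence $o$ is the only base point of the pencil.

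*Step 7: $o$ is a base point of $|2K_S|$.* The sections $\Theta_1+\mu^j\Theta_2$, $j=1,2,3$, have no common components and their product is $\Theta_3^2$. So their divisors are of the form $2D_j$. We have $2D_j\equiv2K$ and $D_1+D_2+D_3\equiv3K$, whence
$$K+D_1+D_2\equiv2K+D_3 .$$

Let $u_j$ be a section defining $D_j$. Its leading form $q_j$ at $o$ is quadratic. The $q_j$ are pairwise coprime and their squares lie in a pencil. They are linearly independent, because $q_3=\alpha q_1+\beta q_2$ would force $\alpha\beta=0$. So $u_3$ spans the socle of $\mathcal O_{S,o}/(u_1,u_2)$.

Let $f\in H^0(2K)$. Since $D_1\cap D_2=\{o\}$, (1.6) shows that $fu_3$ has zero residue at $o$. This residue is a non-zero multiple of $f(o)$, so $f(o)=0$. $\diamondsuit$

## 3. A bicanonical base point for $K^2=3$.

**(3.1) Theorem.** *There is a minimal surface of general type with $p_g=0$ and $K^2=3$ whose bicanonical system has a base point.*

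We will construct an étale double cover whose canonical curve splits into two conjugate parts meeting at two points. We begin with a normal crossing surface having this property.

**(3.2) Three conics.** In the plane with affine coordinates $m,n$, put $e=m+n$, $d=m-n$, $p=mn$. Let $\nu(m)=-1/(m+1)$, a projectivity of order 3, act on both coordinates. For a symmetric conic $Q=e^2+\beta p+\gamma e+\delta$, the equation of its transform is
$$Q^\nu=\varepsilon p^2+(4+\beta-\gamma)ep+\beta p+e^2,\qquad\varepsilon=4+\beta-2\gamma+\delta .$$
The quotient of $\mathbf P^1\times\mathbf P^1$ by $m\leftrightarrow n$ is a plane with coordinates $(x_0,x_1,x_2)=(1,p,p+e+1)$. There $Q$ is again a conic, and $Q^\nu=Q(x_1,x_2,x_0)$.

For general $h$, take
$$Q=e^2+2e+h(p-\mu^2e-\mu^2)=(x_1-x_2)^2-x_0^2-hx_0(\mu x_1+\mu^2x_2).$$
Put $X_j=x_0+\mu^jx_1+\mu^{2j}x_2$. The three cyclic permutations of $Q$ span the same space as
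$$(h-1)X_0^2-(h-4)X_1X_2,\quad (h-4)X_2^2-(h+2)X_0X_1,\quad (h+2)X_1^2-(h-1)X_0X_2 .$$
They therefore vanish at the three points
$$(h-1)X_0=\lambda X_1,\quad (h+2)X_1=\lambda X_2,\quad(h-4)X_2=\lambda X_0,$$
where $\lambda^3=(h-1)(h+2)(h-4)$.

These points form a $\nu$-orbit. They are not on the image $4X_1X_2=X_0^2$ of the diagonal. They are not on $x_0x_1x_2=0$ either, since $Q$ meets $x_0=0$ only on that image. The fourth point of $Q=Q^\nu=0$ is $(e,p)=(0,\mu^2)$. It is a different point, because the third conic takes the value $2\mu^2(h-2)$ there. As $Q$ is linear in $p$, the four points have distinct values of $e$.

Back in the $(m,n)$-plane, the conic $Q$ and the quartic $Q^\nu$ thus meet transversally at eight affine points off the diagonal. Two have $e=0$. The other six are a $\nu$-orbit $N_1,N_2,N_3$ and its mirror image.

The closure of $Q=0$ in $\mathbf P^1\times\mathbf P^1$ has a single singularity, a node at $(\infty,\infty)$. Hence the plane quartic has a node at the origin and double points at infinity on the two axes. Each is resolved by one blow-up, and there are no other singularities.

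**(3.3) A Del Pezzo surface.** For general $c$ put
$$l=\mu(h-2)+ce,\qquad Q'=4\mu^2+4p+\mu(h-2)e-Q+cd^2 .$$
Then
$$4\mu^2Q^\nu=d^2Q-ed^2l+e^2Q'.\tag{3a}$$
Let $Z\subset\mathbf P^1\times\mathbf P^2$ be the divisor of type $(2,2)$
$$F:=Q+s\,dl+s^2Q'=0,$$
with the involution $\sigma(m,n,s)=(n,m,-s)$. Consider on $Z$ the curves
$$D_1=\{Q=dl+sQ'=0\},\qquad D_2=\{e+sd=0\}.$$
By (3a), $D_2$ is the quartic $Q^\nu$ with its node at the origin resolved. Let $P,P'$ be its two remaining double points.

The polynomials $Q(m,m)$ and $Q'(m,m)$ have discriminants $4(4-h^2)$ and $4\mu(4-h^2)$. By (3a) and (3.2) they have no common root.

As $c$ varies, $Z$ moves in a pencil containing $sd(e+sd)=0$. The base curves are the sections of $Z$ by $s=0$, by $d=0$, and $D_2$. They are smooth except at $P,P'$, where the surface $sd(e+sd)=0$ is smooth. By Bertini's theorem $Z$ is smooth.

Since $l\ne0$ at the eight points of (3.2), the forms $Q,dl,Q'$ have no common zero. So $Z$ is a Del Pezzo surface of degree 2, and $D_1$ is isomorphic to the conic $Q$. The involution $\sigma$ has four fixed points, all on $d=0$: two on $D_1$ (with $s=0$) and two on $D_2$ (with $s=\infty$).

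Let $H$ and $f$ be the classes pulled back from $\mathbf P^2$ and $\mathbf P^1$. Then $K_Z=-H$, $D_1\equiv2H-f$ and $D_2\equiv H+f$. So $D_1D_2=6$, and the two curves meet transversally over the $N_i$ and their mirror images. There $\partial F/\partial s=-dl\ne0$.

Let $\bar Y$ be the blow-up of $Z$ at $P,P'$, with exceptional curves $E,E'$, and keep the names $D_1,D_2$. These are now smooth rational curves with $D_1^2=0$ and $D_2^2=-2$. The class
$$N:=K_{\bar Y}+D_1+D_2=(H-E)+(H-E')$$
is the sum of the fibre classes of $m$ and $n$, and $N^2=6$.

On the line at infinity the branch quartic $d^2l^2-4QQ'$ is
$$h(1+h/4)e^4+(c^2+O(c))e^2d^2+h(c+O(1))d^4,$$
which has distinct roots for large $c$. So the curve $J\in|-K_{\bar Y}|$ lying over this line is irreducible, and $NJ=2$. No other curve is contracted by both $m$ and $n$. Hence $N$ is ample.

**(3.4) The surface $Y_0$.** The map $\nu$ induces an isomorphism $\tau:D_1\to D_2$ commuting with $\sigma$, with $\tau(N_i)=N_{i+1}$. Gluing $D_1$ to $D_2$ by $\tau$ gives a normal crossing surface $Y_0$ with two triple points. Its double curve $D$ is irreducible, with normalization $\tilde D\simeq D_1$. Let $T\subset\tilde D$ be the six points over the triple points.

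The sheaf $\omega_{Y_0}$ pulls back to $N$, so it is ample with square 6. For any line bundle $\mathcal L$,
$$\chi(Y_0,\mathcal L)=\chi(\bar Y,\mathcal L)-\chi(\tilde D,\mathcal L)+2,\tag{3b}$$
so $\chi(\mathcal O_{Y_0})=2$. The involution $\sigma$ has two fixed points $o_1,o_2\in D$, where it acts as $-1$ on $\{xy=0\}\subset\mathbf C^3$.

For $\kappa^3=1$, let $L_\kappa$ be the line bundle obtained from $\mathcal O_{\bar Y}$ by gluing with the factor $\kappa$.

**(3.5) Lemma.** *$p_g(Y_0)=1$ and $q(Y_0)=0$. The canonical curve is $M+\sigma M$, where $M$ is a Cartier divisor pulling back to a member of $|H-E|$. The curves $M$ and $\sigma M$ meet only at two smooth points $x'$, $x''=\sigma x'$ of $Y_0$, and transversally.*

*Proof.* The space $H^0(\bar Y,N)$ of forms with logarithmic poles on $D_1+D_2$ has dimension 5, and $\mathrm{Res}_{D_1}$ is injective on it. So the three subspaces
$$U_\kappa=\{\tau^*\mathrm{Res}_{D_2}=-\kappa\,\mathrm{Res}_{D_1}\}=H^0(\omega_{Y_0}\otimes L_\kappa),\qquad\kappa^3=1,$$
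are independent. By (3b) and duality, $\dim U_1\ge1$ and $\dim U_\kappa\ge2$ for $\kappa\ne1$. Hence equality holds, and $p_g=1$, $q=0$.

The fixed points of $\nu$ are $\mu,\mu^2$. Let $\Omega_{ij}$, for $i,j\in\{1,2\}$, be the form vanishing on $\{m=\mu^i\}+\{n=\mu^j\}$. These curves miss $D_1\cap D_2$, since a line cannot contain three points of the conic $Q$.

The two residues of $\Omega_{ij}$ have divisors corresponding under $\tau$, so their ratio is a constant $-\kappa_{ij}$. Comparing double residues along the cycle $N_1,N_2,N_3$ gives $\kappa_{ij}^3=1$. Now $\nu$ multiplies $(m-\mu)/(m-\mu^2)$ by a primitive cube root of 1. So $\kappa_{11}$, $\kappa_{12}=\kappa_{21}$ and $\kappa_{22}$ are distinct. Since $\dim U_1=1$, we have $\kappa_{12}\neq1$, and thus $\kappa_{jj}=1$ for some $j$.

Take $M=\{m=\mu^j\}$. At $(\mu^j,\mu^j)$ we have $Q\ne0$ for general $h$, and then $Q'\neq0$ by (3a). So $M$ and $\sigma M$ meet transversally at the two points $s^2=-Q/Q'$, which are off $D_1\cup D_2$. Away from these points the two curves are disjoint in $Y_0$, so each is Cartier. $\diamondsuit$

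Write $\mathcal T^i=\mathcal Ext^i(\Omega_{Y_0},\mathcal O)$. Recall from [F] that $\mathcal T^1$ is a line bundle on $D$ which pulls back to $\mathcal N_{D_1}\otimes\tau^*\mathcal N_{D_2}(T)$. Its fibre at a triple point is the tensor product of the three tangent lines of $D$.

**(3.6) Lemma.** *For general $(h,c)$, $H^0(\mathcal T^1)^\sigma$ is spanned by a section $\xi$ which is non-zero at the triple points and at $o_1,o_2$. The base $\mathcal B$ of the universal deformation of $(Y_0,\sigma)$ has dimension $\ge4$.*

*Proof.* The bundle $\mathcal T^1$ has degree $0-2+6=4$, and $\sigma$ acts trivially on its fibres at $o_1,o_2$. It descends to a bundle of degree 2 on $D/\sigma$, which is a $\mathbf P^1$ with three points identified. Evaluation of $\mathcal O_{\mathbf P^1}(2)$ at three points is bijective. So $h^0(\mathcal T^1)^\sigma=1$, $h^1(\mathcal T^1)^\sigma=0$, and $\xi\ne0$ at the triple points.

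The points $o_1,o_2$ are exchanged by monodromy in $h$, because $4-h^2$ is not a square. Suppose $\xi$ vanished at one of them for all $(h,c)$. It would then vanish at both, to even order, and we would have $\mathcal T^1\simeq\mathcal O_D(2o_1+2o_2)$. The curve $D$ and the points $o_i$ do not depend on $c$. So it suffices to show that the class of $\mathcal T^1$ does.

The form $\Omega=\mathrm dm\wedge\mathrm dn/(\partial F/\partial s)$ has divisor $-J$ on $\bar Y$, and $J\cap D_k$ does not depend on $c$. By adjunction, $\Omega^{-1}$ gives a section of $\mathcal N_{D_k}\otimes T_{D_k}$ for $k=1,2$. Multiply these two sections by a fixed rational quadratic differential on $\tilde D$ with simple poles at $T$. The result is a rational section of the pull-back of $\mathcal T^1$, whose divisor is independent of $c$.

Its values on the three branches at a triple point are $l(N_i)l(N_{i+1})$, times constants independent of $c$. Their ratios are thus the gluing parameters of $\mathcal T^1$. They vary with $c$, since $l=\mu(h-2)+ce$ and the $e(N_i)$ are distinct. This proves the first assertion.

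For the second, use the exact sequence on $Y_0$
$$0\to\mathcal T^0\to T_{\bar Y}(-\log(D_1+D_2))\to T_{\tilde D}(-T)\to0 .$$
Write $\chi^\sigma$ for the invariant part of the Euler characteristic. By the holomorphic Lefschetz formula, $\chi^\sigma(T_{\bar Y})=\frac12(-10-2)=-6$. The same formula gives $\chi^\sigma=0,-1,-2$ for $\mathcal N_{D_1}$, $\mathcal N_{D_2}$, $T_{\tilde D}(-T)$ respectively. Hence $\chi^\sigma(\mathcal T^0)=-6+1+2=-3$. By (1.7) and the local-to-global spectral sequence,
$$\dim\mathcal B\ge\chi^\sigma(\mathcal T^1)-\chi^\sigma(\mathcal T^0)=4.\qquad\diamondsuit$$

**(3.7) Preserving the splitting.** By (3.5), the canonical section of $Y_0$ extends to sections $u_b$ on the fibres $Y_b$, $b\in\mathcal B$. By the Morse lemma with parameters, near $x'$ we can write $u_b=vw+\Phi(b)$, with $v,w$ local coordinates.

Let $\mathcal W=\{\Phi=0\}$, with its reduced structure. Then $\dim\mathcal W\ge3$. Over $\mathcal W$ the node $x'$ persists, and so does $x''$, by symmetry. Elsewhere $M$ and $\sigma M$ are disjoint. So for $b\in\mathcal W$ the canonical curve is $M_b+\sigma M_b$, where the Cartier divisor $M_b$ deforms $M$ and meets $\sigma M_b$ transversally at two conjugate smooth points only.

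**(3.8) Lemma.** *The locally trivial deformations form a subset of $\mathcal W$ of dimension $\le2$.*

*Proof.* Let $Y_b$ be such a deformation. Normalize it and contract the deformations of $E,E'$. This gives a deformation $Z_b$ of $(Z,\sigma,D_1,D_2)$.

The classes $f,H$ and their sections deform. So $Z_b$ again has an equation $Q+s\,dl+s^2Q'=0$, with $Q,Q',l$ symmetric. The curve $D_1$ is one of the two invariant members of the pencil $|2H-f|$, so it is given by the same formula as before. The curve $D_2$ is a section of type $(1,1)$ with the same character as before. We may choose coordinates in which it is $e+sd=0$ and $P,P'$ lie over the points at infinity of the axes. Only a common rescaling of $m,n$ remains free. Normalize $Q=e^2+\beta p+\gamma e+\delta$.

By (3b), $\chi(M_b\otimes L_\mu)=2-3+2=1$. By duality and the action of $\sigma$,
$$h^2(M_b\otimes L_\mu)=h^0(M_b\otimes L_\mu^{-1}).$$
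So one of the bundles $M_b\otimes L_\mu^{\pm1}$ has a non-zero section. Dividing it by the section defining $M_b$ gives a fractional linear function of $m$ which $\tau$ multiplies by $\mu^{\pm1}$. Thus $\tau$ acts on $m$ by a projectivity of order 3, and by symmetry it acts on $n$ by the same one.

This projectivity carries the singular point $(\infty,\infty)$ of the image of $D_1$ in $\mathbf P^1\times\mathbf P^1$ to the singular point $(0,0)$ of the image of $D_2$. After rescaling it is therefore $\nu$. Two conditions on $Q$ follow.

(i) The form $d^2Q-ed^2l+e^2Q'$ is a non-zero multiple of $Q^\nu$. Reducing modulo $e$ gives $\delta\varepsilon=\beta^2$ and determines the multiple. So $Q$ determines $(l,Q')$ up to adding $c\,(e,d^2)$.

(ii) The three cyclic permutations of $Q$ have a common zero, coming from the triple points.

The equation $\delta\varepsilon=\beta^2$ defines an irreducible quadric in the space of $(\beta,\gamma,\delta)$. Condition (ii) is closed, and fails at the point $(4,4,4)$ of this quadric. Indeed, there
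$$Q=x_0^2+x_1^2+x_2^2+2x_0x_1+2x_0x_2-2x_1x_2 .$$
A common zero would satisfy $x_0x_1=x_1x_2=x_2x_0$, and $Q$ vanishes neither at $(1,1,1)$ nor at a coordinate point.

So $Q$ depends on at most one parameter, and $(Y_b,\sigma)$ on at most two. Since the family is universal, the lemma follows. $\diamondsuit$

*Proof of theorem (3.1).* By (3.7) and (3.8) there is an arc in $\mathcal W$ through the origin, with parameter $t$, along which the family is not locally trivial. Let $k$ be the largest integer such that it is locally trivial modulo $t^k$. The terms of order $k$ in its local equations define a non-zero element of $H^0(\mathcal T^1)^\sigma$, that is, a multiple of $\xi$.

Near a triple point the family is therefore $xyz=t^k\cdot(\text{unit})$. Near any other point of $D$ it is $xy=t^kG(z,t)$, with $G(z,0)\not\equiv0$. At $o_1,o_2$ these coordinates can be chosen equivariantly, and $G(0,0)\ne0$. So for small $t\ne0$ the surface $Y_t$ has at most $A_n$ singularities, and $\sigma$ acts freely on it.

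The quotient $X=Y_t/\sigma$ has ample canonical class, $K^2=3$, $\chi=1$ and $q=0$. It is the canonical model of a minimal surface with $p_g=0$. In particular $\sigma^*u_t=-u_t$.

Let $\Theta$ be the pull-back of an element of $H^0(2K_X)$. Then $\Theta/u_t$ is an anti-invariant 2-form with poles on $M_t+\sigma M_t$. The involution exchanges the two polar curves and their two intersection points. Since the residue is alternating, the residues at these two points are equal. By (1.6), applied on the minimal resolution of $Y_t$, their sum is zero. So $\Theta$ vanishes at both points, and their image is a base point of $|2K_X|$. $\diamondsuit$

## 4. The degree of the generators of the canonical ring.

In this section $S$ is minimal of general type with $p_g=0$ and $K^2\ge2$. Write $|2K|=|M|+Z$, where $Z$ is the fixed part. By (1.1), $M$ is nef and big.

**(4.1) Lemma.** *$KZ\le1$. If $KZ=1$, then $h^1(\mathcal O_Z)\le1$.*

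*Proof.* By (1.1) we may assume $K^2\le3$. Suppose $KZ\ge2$.

If $K^2=3$, then $KM\le4$. Also $M^2\ge4$, since a surface of degree $\le4$ in $\mathbf P^3$ is not of general type. The index theorem and parity give $KM=M^2=4$, so $|M|$ defines a double cover of a quadric. Pulling back its rulings, we find $M\ge F+F'$ with $F,F'$ moving irreducible curves. Such a curve has canonical degree $\ge2$. Hence $KF=2$ and $F^2=0$, contradicting (1.1).

If $K^2=2$, then $KM\le2$ and $M^2\ge2$. So $M^2=2$, the class $K-M$ is torsion, and $|M|$ is free. A general $M$ has genus 3 and $\mathcal O_M(M)$ is its $g^1_2$. By adjunction $K-M$ is trivial on $M$. Then $K\equiv M$ by (1.5), contradicting $p_g=0$.

Now let $KZ=1$, and let $A$ be the component of $Z$ with $KA=1$. The other components are $(-2)$-curves. As $p_g=q=0$, we have $h^1(\mathcal O_Z)=h^0(K+Z)$.

A $(-2)$-curve meeting $Z$ negatively is fixed in $|K+Z|$. Removing such curves from $Z$ one at a time, we reach $Z_1\ge A$ with $h^0(K+Z_1)=h^0(K+Z)$ and $Z_1(Z_1-A)\ge0$. The index theorem and parity give $Z_1A\le Z_1^2\le-1$, so $(K+Z_1)A\le0$. Finally $h^0(K+Z_1-A)=0$, because $Z_1-A$ is supported on $(-2)$-curves. Hence $h^0(K+Z_1)\le1$. $\diamondsuit$

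**(4.2) Theorem.** *Let $S$ be a minimal surface of general type with $p_g=0$ and $K^2\ge2$. Its canonical ring is generated in degrees $\le5$. It is generated in degrees $\le4$ if and only if $|2K|$ is base point free.*

*Proof.* By (1.3), the first assertion amounts to $R_6=R_2R_4+R_3R_3$.

Let $C\in|3K|$ be general. It is smooth and irreducible, with $\omega_C=\mathcal O_C(4K)$. All the restriction maps $R_n\to H^0(C,nK)$ are onto, and the kernel in degree 6 lies in $R_3R_3$. The complete series $|\mathcal O_C(2K)|$ has base divisor $\Gamma=Z|_C$.

Since $\phi_{3K}$ is birational, a general $C$ through a general point contains no other point of the same fibre of $\phi_{2K}$. So $\phi_{2K}$ is birational on $C$. By (1.4), the image of $R_2R_4$ is $H^0(C,\mathcal O_C(6K)(-\Gamma))$. It remains to show that $R_3R_3$ maps onto $H^0(\mathcal O_\Gamma(6K))$.

If $KZ=0$, then $\Gamma=0$. Otherwise, by (4.1), $\Gamma$ consists of three distinct points of the curve $A$. Since $H^1(K+M)=0$, the map $R_3\to H^0(\mathcal O_Z(3K))$ is onto. The sequence
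$$0\to\mathcal O_Z\to\mathcal O_Z(3K)\to\mathcal O_\Gamma\to0$$
and (4.1) show that $\Gamma$ imposes at least two conditions on $R_3$. So $\phi_{3K}|_A$ is not a triple cover of a line. Since $3KA=3$, it is birational. The three points thus have distinct images, and three distinct points impose independent conditions on quadrics. This proves the first assertion.

If $|2K|$ is free, $R$ is generated in degrees $\le4$ by (1.3). Conversely, if $R$ is generated in degrees $\le4$, then $R_5=R_2R_3$, because $R_1=0$. A base point of $|2K|$ would then be a base point of $|5K|$, contradicting (1.2). $\diamondsuit$

**(4.3) Corollary.** *Let $d(k)$ be the least integer such that the canonical ring of every minimal surface of general type with $p_g=0$ and $K^2=k$ is generated in degrees $\le d(k)$. Then*
$$d(k)=5\ \text{ for }k=2,3,4,\qquad d(k)=4\ \text{ for }5\le k\le8 .$$

*Proof.* The upper bounds follow from (4.2) and (1.1). Bicanonical base points occur for $k=2$ by [MP2], th. 4.4, and for $k=3,4$ by (3.1) and (2.1).

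Surfaces with $5\le k\le8$ exist (see [MP1], §6). Each of them needs a generator of degree 4, because
$$\dim\mathrm{Sym}^2R_2=\binom{k+2}2<6k+1=\dim R_4.\qquad\diamondsuit$$

**(4.4) Observations.**

1. Theorems (2.1) and (3.1) answer Question 1 of [FP]. Question 2 of [FP] asks for a bicanonical system with an odd number of base points. In (2.1) the base locus, as a set, is a single point.

2. For $K^2=9$ one has $\dim\mathrm{Sym}^2R_2=\dim R_4=55$. So the ring is generated in degrees $\le3$ exactly when the bicanonical image lies on no quadric. We do not know whether this always holds.
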